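\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dds}{\frac{d}{ds}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{The Exact Number of Cohomogeneity One Expanding Ricci Solitons Asymptotic to a Cone over $S^1\times S^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For every $n\geqslant 2$, we count the $\SO(2)\times\SO(n+1)$-invariant gradient expanding Ricci solitons asymptotic to a given cone over $S^1\times S^n$. On $S^1\times\R^{n+1}$ there is always exactly one. On $S^n\times\R^2$ there are two, one or none, according as the radius of the circle in the link is below, at or above a threshold, whose asymptotics we determine. The map from initial conditions to cones is a diffeomorphism in the first case and a global fold in the second. This sharpens, and extends to all dimensions, Rajan's theorem that for $n=2$ these maps have degrees $1$ and $0$.
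\end{abstract}

\tableofcontents

\section{Introduction}

From dimension $4$ on, a Ricci flow can develop conical singularities, and expanding solitons are the natural candidates for continuing the flow past them. One therefore wants to know how many expanders come out of a given cone. Bamler and Chen \cite{BC23} introduced a signed count in dimension $4$, the expander degree. Rajan \cite{Raj25} defined a cohomogeneity one version of it for cones over $S^1\times S^2$. He showed that it equals $1$ (up to sign) for $S^1\times\mathbb{D}^3$ and $0$ for $S^2\times\mathbb{D}^2$.

A degree gives no upper bound on the number of solutions. In this paper we find the number itself, for every invariant cone over $S^1\times S^n$ and every $n\geqslant2$. We consider solutions of $\mathrm{Ric}_g+\nabla^2f+g=0$ of the form
\begin{equation}\label{eq:metric}
g=dr^2+a(r)^2g_{S^1}+b(r)^2g_{S^n},\qquad f=f(r).
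\end{equation}
We call such a soliton \textbf{asymptotic to the cone}
\[
\mathcal{C}_{\alpha,\beta}=dr^2+(\alpha r)^2g_{S^1}+(\beta r)^2g_{S^n},\qquad \alpha,\beta>0,
\]
if $a'\to\alpha$ and $b'\to\beta$ as $r\to\infty$. These solitons are parametrized by $f_0=f''(0)<0$ together with $a_0=a(0)$ on $S^1\times\R^{n+1}$, or $b_0=b(0)$ on $S^n\times\R^2$. Following \cite{Raj25}, let $F:\R^+\times\R^+\to\R^+\times\R^+$ send $(a_0,-f_0)$, respectively $(b_0,-f_0)$, to $(\alpha,\beta)$. The cohomogeneity one expander degree is the degree of $F$.

\begin{thm}\label{thm:one}
For $S^1\times\R^{n+1}$, $n\geqslant2$, the map $F$ is a real analytic diffeomorphism.
\end{thm}

\begin{thm}\label{thm:two}
For $S^n\times\R^2$, $n\geqslant2$, the map $F$ is a global fold. That is, there are a real analytic, strictly increasing function $\alpha_*:\R^+\to\R^+$ and global real analytic coordinates $(u,\beta)\in\R\times\R^+$ on the space of initial conditions in which
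\[
F(u,\beta)=\big(e^{-u^2}\alpha_*(\beta),\,\beta\big).
\]
Hence $\mathcal{C}_{\alpha,\beta}$ is the asymptotic cone of exactly two solitons \eqref{eq:metric} on $S^n\times\R^2$ if $\alpha<\alpha_*(\beta)$, of exactly one if $\alpha=\alpha_*(\beta)$, and of none if $\alpha>\alpha_*(\beta)$. Moreover,
\begin{equation}\label{eq:threshold}
\alpha_*(\beta)<\frac{2\beta^2}{n-1},\qquad
\lim_{\beta\to0}\frac{\alpha_*(\beta)}{\beta^2}=\frac{2}{n-1},\qquad
\lim_{\beta\to\infty}\frac{\alpha_*(\beta)}{\beta}=\frac{1}{\sqrt{n^2-1}}.
\end{equation}
\end{thm}

In particular, the two maps are proper, of degrees $\pm1$ and $0$, in every dimension. No other topology contributes, so we obtain the full count.

\begin{cor}\label{cor:count}
Consider complete one-ended gradient expanders of dimension $n+2\geqslant4$ with an isometric action of $\SO(2)\times\SO(n+1)$ whose principal orbit is the standard $S^1\times S^n$. Up to isometry, the number of those asymptotic to $\mathcal{C}_{\alpha,\beta}$ is $3$ if $\alpha<\alpha_*(\beta)$, is $2$ if $\alpha=\alpha_*(\beta)$, and is $1$ if $\alpha>\alpha_*(\beta)$.
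\end{cor}

We make no claim about solitons without this symmetry.

The solitons themselves were constructed by Buzano, Dancer, Gallaugher and Wang \cite{BDGW15} and by Nienhaus and Wink \cite{NW24}. The latter authors also proved that $F$ is onto for $S^1\times\R^{n+1}$. For $n=2$, Rajan proved that both maps are continuous and proper and that the second is not onto. Deruelle, Ozuch and Schulze \cite{DOS26}, who describe an unstable expander in dimension $4$, point to his paper as a source of instability. To our knowledge, no upper bound on the number of preimages was known for either topology. The circle factor matters: for links $S^p\times S^q$ with $p,q\geqslant2$ and $p+q\leqslant8$, Angenent and Knopf \cite{AK22} found arbitrarily many expanders with a common cone.

Our count is the same as for conformally compact Einstein metrics with conformal infinity $S^1\times S^2$. There one has a hyperbolic quotient and two, one or no AdS--Schwarzschild metrics; see Hawking and Page \cite{HP83} and Anderson \cite{And08}. The last limit in \eqref{eq:threshold} is the threshold of that problem. The Einstein metrics are explicit, whereas no formulas are available for the solitons.

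For the proofs, we use $n\log b-f$ as the independent variable. The linearized equations then have a first integral and reduce to one scalar equation. This device is familiar from spherically symmetric perturbations of static black holes; see for instance \cite{SZ90}. Theorem \ref{thm:one} follows from the sign of a coefficient. For Theorem \ref{thm:two}, we show that an element of $\ker dF$ corresponds to a positive decreasing solution. From this we deduce that every critical point of $\alpha$ on a level curve of $\beta$ is a nondegenerate maximum. Showing that a solution curve can turn in only one direction is a classical route to exact multiplicity for semilinear equations, as in \cite{KLO97}.

Sections 2 and 3 contain the equations and their monotonicity properties. In Sections 4 and 5 we show that $F$ is analytic and estimate it near the boundary of its domain. Section 6 treats the linearization and proves Theorem \ref{thm:one}. Section 7 studies the critical points of $F$, and Section 8 proves Theorem \ref{thm:two} and Corollary \ref{cor:count}. Appendix A concerns local solutions.

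\section{Soliton Equations and Boundary Conditions}

Put
\[
A=\frac{a'}{a},\qquad B=\frac{b'}{b},\qquad K=\frac{n-1}{b^2},\qquad H=nB-f'.
\]
The soliton equation for \eqref{eq:metric} is equivalent to the following system (see \cite[Section 1]{NW24}):
\begin{equation}\label{eq:sol}
A'=1-A(A+H),\qquad B'=1+K-B(A+H),\qquad H'=AH-nB^2.
\end{equation}
We normalize $f(0)=0$. Smoothness requires $f'(0)=0$ and
\begin{align*}
&\text{Case I }(S^1\times\R^{n+1}): && a(0)=a_0>0,\quad a'(0)=0,\quad b(0)=0,\quad b'(0)=1,\\
&\text{Case II }(S^n\times\R^2): && a(0)=0,\quad a'(0)=1,\quad b(0)=b_0>0,\quad b'(0)=0.
\end{align*}
For each value of $f_0=f''(0)$ there is a unique local solution. It is analytic in $r$ and in the parameters (Appendix A). On every letter other than $f$, the subscript $0$ denotes the value at $r=0$.

Let $s=n\log b-f$ in Case I and $s=n\log(b/b_0)-f$ in Case II, so that $s'=H$. Define
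\[
\Omega=\tfrac12ae^{s},\qquad U=H^2+2AH-nB^2,\qquad \varepsilon=U-n(1+K).
\]
From \eqref{eq:sol} we get
\begin{equation}\label{eq:div}
(\Omega A)'=\Omega,\quad (\Omega B)'=\Omega(1+K),\quad (\Omega H)'=\Omega U,\quad (\Omega f')'=-\Omega\varepsilon,\quad \varepsilon'=-2f'.
\end{equation}
Thus $\varepsilon_0=-(n+1)f_0$ in Case I and $\varepsilon_0=-2f_0$ in Case II. We use $\varepsilon_0$ as a parameter in place of $-f_0$.

\begin{lem}\label{lem:complete}
If $\varepsilon_0>0$, the solution exists on $[0,\infty)$, and $A,B,-f',H,\varepsilon$ are positive for $r>0$. If $\varepsilon_0\leqslant0$, the solution is not asymptotic to a cone.
\end{lem}

\begin{proof}
By \eqref{eq:div}, $A,B>0$ for $r>0$, and $\varepsilon$ and $-f'$ keep the sign of $\varepsilon_0$ (they vanish if $\varepsilon_0=0$). For $\varepsilon_0>0$, the inequalities $A'\leqslant1$, $B'\leqslant1+K$ and $H'\leqslant AH$ exclude blow-up. If a solution is asymptotic to a cone, then $A,B\to0$, so $(A+H)'=1-A^2-nB^2\to1$ and $f'\to-\infty$. This requires $\varepsilon_0>0$.
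\end{proof}

From now on $\varepsilon_0>0$ unless stated otherwise.

\section{Monotonicity Properties}

We take $s$ as the independent variable and write a dot for $d/ds$. Let
\[
p=\frac BH\in\Big(0,\frac1n\Big),\qquad q=1-np,\qquad Q=H^2,\qquad E=\frac{\Omega}{H},\qquad P=\Omega H=EQ,\qquad V=\int_0^r\Omega\,dr.
\]
Then $\dds\log b=p$, $\dot K=-2pK$, $\dot\varepsilon=2q$, and
\begin{gather}
Q\dot p=1+K-Up,\qquad \dot Q=U-(1+np^2)Q,\label{eq:pQ}\\
\dot V=E,\qquad \dot E=(1+np^2)E,\qquad \dds(Pp)=E(1+K).\label{eq:E}
\end{gather}
Let $\iota=0$ in Case I and $\iota=1$ in Case II. Then $2\Omega A=\iota+2V$, and the definition of $U$ gives
\begin{equation}\label{eq:P}
\dot P=EU=\iota+2V+(1-np^2)P.
\end{equation}
Since $\dot Q\geqslant-2Q$ and $dr=Q^{-1/2}ds$, we have $s\to\infty$ as $r\to\infty$. In Case I, $s$ ranges over $\R$. In Case II it ranges over $[0,\infty)$. The functions above are then even in $r$, hence smooth in $s$ up to $s=0$, with
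\begin{equation}\label{eq:init}
P_0=Q_0=V_0=0,\qquad E_0=\frac1{U_0},\qquad p_0=\frac{1+K_0}{U_0},\qquad q_0=\frac{\varepsilon_0}{U_0}.
\end{equation}

To control $\dot p$, we introduce
\[
y=\frac1p-n,\quad Y=\frac{\varepsilon}{1+K},\quad \kappa=\frac{K}{1+K},\quad \omega=\frac{Qp}{1+K},\quad \eta=\frac{\dot y}{q},\quad \gamma=-\frac{\dot p}{p}=pq\eta.
\]
The equations above give
\begin{equation}\label{eq:y}
\omega\dot y=Y-y,\qquad \dot Y=2p\big((1-\kappa)y+\kappa Y\big),\qquad \dot\omega=1-(1+np^2-2p\kappa)\omega.
\end{equation}
Differentiating the first of these, and using $py=q$ and $\dot q=np^2q\eta$, we find
\begin{equation}\label{eq:eta}
\ddot y=(1+np^2)\dot y-\frac{2(\dot y-q)}{\omega},\qquad
\dot\eta=\eta-np^2\eta(\eta-1)-\frac{2(\eta-1)}{\omega}.
\end{equation}

\begin{lem}\label{lem:mono}
For $r>0$ we have $\eta>1$, $\dot p<0$, $y<Y$, $\dot Y\leqslant2pY$ and $\omega\leqslant2$. In Case II, $\eta_0=1$. Furthermore,
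\begin{equation}\label{eq:KY}
\dds\log(KY)=-\frac{2p\omega\dot y}{\varepsilon}<0.
\end{equation}
\end{lem}

\begin{proof}
In Case I, $y=-f'/B=-f_0r^2+O(r^4)$, so $\eta=-y'/f'\to2$ as $r\to0$. In Case II, $\omega_0=0$ and $\dot\omega_0=1$, so \eqref{eq:eta} forces $\eta_0=1$ and $\dot\eta_0=1/3$. At a point with $r>0$ and $\eta=1$ we would have $\dot\eta=1$. Hence $\eta>1$. The claims on $p$, $y$, $Y$ and \eqref{eq:KY} now follow from \eqref{eq:y}. Finally, $\omega_0\in\{\frac n{n-1},0\}$ and $1+np^2-2p\kappa\geqslant1-\frac1n\geqslant\frac12$, so $\omega\leqslant2$.
\end{proof}

The coefficients of the linearized equation will be
\[
\mu=-p\dot p=p^2\gamma>0,\qquad \Lambda=\frac{E}{\gamma}-V,\qquad\text{so that}\qquad \mu\Lambda=p\dds(Vp).
\]

\begin{lem}\label{lem:Lambda}
For $r>0$, the function $\Lambda$ is positive and increasing.
\end{lem}

\begin{proof}
Since $\gamma=p\dot y$, \eqref{eq:eta} gives $\dot\gamma/\gamma=1+np^2-\gamma-2(\eta-1)/(\eta\omega)$. Therefore
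\[
\dot\Lambda=\frac E\gamma\Big(1+np^2-\frac{\dot\gamma}{\gamma}-\gamma\Big)=\frac{2E(\eta-1)}{\gamma\eta\omega}>0.
\]
Positivity follows, because $\Lambda>-V$ and $V\to0$ as $r\to0$.
\end{proof}

\section{Asymptotics}

We need to differentiate the asymptotic slopes, which takes more than the known conicality statements. Throughout, $\delta$ denotes a directional derivative in the parameters, taken at fixed $s$.

\begin{lem}\label{lem:asymp}
The limits $\alpha=\lim a'$ and $\beta=\lim b'$ exist, are positive, and are real analytic in the parameters. As $s\to\infty$, locally uniformly in the parameters,
\[
U\sim Q\sim\frac1p\sim2s,\qquad \gamma,K=O(s^{-1}),\qquad 2Ee^{-s}\to\alpha,\qquad KY\to\frac{n-1}{\beta^2}.
\]
Moreover $\delta\log b\to\delta\log\beta$ and $\delta\log E\to\delta\log\alpha$, and $\delta\log p$, $\delta\log P$, $\delta\log V$ stay bounded, again locally uniformly. The curvature tends to zero at infinity.
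\end{lem}

\begin{proof}
\textbf{Step 1.} Fix a solution. As $\dot y>q$ and $q$ increases, $p=O(1/s)$. As $Ky\leqslant KY$ is bounded, $\kappa=O(p)$. Hence $\dot\omega=1-\omega+O(1/s)$, so $\omega=1+O(1/s)$. By \eqref{eq:eta}, $\eta$ is bounded. Then $\dot\eta=2-\eta+O(1/s)$, so $\eta=2+O(1/s)$. Thus $t=1/p$ satisfies $\dot t=q\eta\to2$, and
\[
\zeta_1=t(\eta-2),\qquad \zeta_2=t(\omega-1),\qquad \nu=t\kappa
\]
are bounded. By \eqref{eq:y}, \eqref{eq:eta} and $\dot\kappa=-2p\kappa(1-\kappa)$, they solve
\[
\frac{d\zeta_1}{dt}=-\frac{\zeta_1}2+\zeta_2+O(t^{-1}),\qquad
\frac{d\zeta_2}{dt}=-\frac{\zeta_2}2+O(t^{-1}),\qquad
\frac{d\nu}{dt}=\nu\,O(t^{-2}).
\]
The error terms are rational functions of $(\zeta_1,\zeta_2,\nu,t)$, and their bounds are uniform on bounded subsets of $\mathbb{C}^3$.

\textbf{Step 2.} Take $t_1$ large. By variation of constants, all complex solutions starting at $t=t_1$ near the given one stay in a fixed bounded set. Therefore $\zeta_1,\zeta_2,\nu$ extend holomorphically to a complex neighborhood of the given parameters, with bounds independent of $t\geqslant t_1$. On this neighborhood,
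\[
\frac{d\log\nu}{dt}=O(t^{-2}),\qquad \frac{d}{dt}\log(Ee^{-s})=\frac{n}{t^2q\eta}=O(t^{-2}),\qquad \frac{ds}{dt}=\frac12+O(t^{-1}).
\]
So $\nu$ and $Ee^{-s}$ converge uniformly to nonvanishing holomorphic limits, and $s=t/2+O(\log t)$. By Cauchy's estimates, these statements can be differentiated in the parameters at fixed $t$.

\textbf{Step 3.} We have $b^2=(n-1)(t-\nu)/\nu$, $Q=\omega(1+K)t$ and $U=(1+K)(t+\omega\dot y)$. Hence $U\sim Q\sim t$, and $b'=bp\sqrt Q\to\beta$, where $(n-1)/\beta^2=\lim\nu=\lim KY$. By l'H\^opital's rule, $AH=(\iota/2+V)/E\to1$. Thus $a'=2Ee^{-s}AH$ tends to $\alpha=2\lim Ee^{-s}$. Also $BH\to1$ and $A,B,K\to0$. So $a''/a=1-AH$ and $b''/b=1+K-AB-BH+B^2$ tend to zero, and with them the curvature.

Finally, let $\delta_t$ be the parameter derivative at fixed $t$. Then $\delta=\delta_t-(\delta_ts)\dds$ with $\delta_ts=O(\log s)$. The $s$-derivatives of $\log b$, $\log p$, $\log Q$ and $\log(Ee^{-s})$ are $O(1/s)$, so passing from $\delta_t$ to $\delta$ changes their variations by $o(1)$. The remaining claims follow, using $P=EQ$ and $\dot V=E$.
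\end{proof}

\section{Behavior Near Extreme Values of the Parameters}

Let $\Gamma(\varepsilon_0)=\int_0^\infty\frac{4\,dy}{(n+y)\max\{y,\varepsilon_0\}}$. This function is finite and decreasing, and tends to $0$ as $\varepsilon_0\to\infty$.

\begin{lem}\label{lem:bounds}
In both cases (with $b_0=0$ in Case I),
\begin{equation}\label{eq:beta}
\frac{b_0^2+n-1}{\varepsilon_0}\leqslant\beta^2\leqslant\frac{b_0^2+n-1}{\varepsilon_0}\,e^{\Gamma(\varepsilon_0)}.
\end{equation}
In Case II,
\begin{equation}\label{eq:alpha}
\frac2{U_0}<\alpha<\frac2{\varepsilon_0},\qquad \alpha\leqslant 2e\,U_0^{-1/11}\varepsilon_0^{-10/11},\qquad \frac{\alpha^2}{\beta^2}\leqslant\frac{4}{U_0b_0^2}.
\end{equation}
\end{lem}

\begin{proof}
The function $KY$ equals $(n-1)\varepsilon_0/(b_0^2+n-1)$ at $r=0$ and tends to $(n-1)/\beta^2$. Integrating \eqref{eq:KY} with $\omega\leqslant2$, $p=1/(n+y)$ and $\varepsilon\geqslant\max\{y,\varepsilon_0\}$ gives \eqref{eq:beta}.

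In Case II, \eqref{eq:E} and Lemma \ref{lem:asymp} give
\begin{equation}\label{eq:alphaformula}
\alpha=\frac2{U_0}\exp\int_0^\infty np^2\,ds,\qquad np^2=\frac1\eta\dds\log q.
\end{equation}
Since $\eta>1$ and $q$ increases from $\varepsilon_0/U_0$ to $1$, the first estimate follows.

For the second, $\dot\omega\geqslant1-\frac32\omega$ gives
\begin{equation}\label{eq:omega}
\omega\geqslant\tfrac12\qquad\text{for }s\geqslant1.
\end{equation}
By \eqref{eq:eta}, $\dot\eta>\frac12$ wherever $s\geqslant1$ and $\eta\leqslant\frac{11}{10}$. Hence $\eta\geqslant\frac{11}{10}$ for $s\geqslant2$, and $\int_0^\infty np^2\,ds\leqslant1+\frac{10}{11}\log(U_0/\varepsilon_0)$.

For the third, $\dot U=2-2np(1+K)\leqslant2q(1+K)\leqslant2pqU$, while $\dds\log(Ee^{-s}/b)=-pq$. So $4U(Ee^{-s}/b)^2$ is nonincreasing. It starts at $4/(U_0b_0^2)$, and it equals $(U/Q)(a/b)^2$, which tends to $\alpha^2/\beta^2$.
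\end{proof}

\begin{cor}\label{cor:proper}
In Case II, $\beta$ takes all positive values. For any $\alpha_1,\beta_1>0$, the set of parameters with $\alpha\geqslant\alpha_1$ and $\beta\leqslant\beta_1$ is compact.
\end{cor}

\begin{proof}
The first claim follows from \eqref{eq:beta}. On the given set, $\varepsilon_0\geqslant(b_0^2+n-1)/\beta_1^2$. The second estimate in \eqref{eq:alpha} then bounds $U_0=\varepsilon_0+n+n(n-1)/b_0^2$. So $\varepsilon_0$ and $b_0$ lie between positive constants.
\end{proof}

\section{The Linearized Equation}

Let $x=n\log b+(\varepsilon+n)/2$. Then $\dot x=1$, so $x-s$ and $\delta x$ are independent of $s$. Also
\[
U=2x-2n\log b+nK.
\]
Thus \eqref{eq:pQ}, written in the variable $x$, does not involve the parameters. Let $\partial=\delta-(\delta x)\dds$ be the parameter derivative at fixed $x$, and put
\[
\psi=\partial\log b,\qquad \chi=\frac{\psi}{p},\qquad m=\iota\,\delta x.
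\]
By Lemma \ref{lem:asymp}, $\psi\to\delta\log\beta$ as $s\to\infty$.

\begin{lem}\label{lem:lin}
We have $E\,\partial Q=-2nPp\psi-m$ and
\begin{equation}\label{eq:lin}
\dds\big(Pp^2\dot\chi\big)=\mu\,(2\Lambda\chi-\iota\chi-m).
\end{equation}
If $\delta\beta=0$, then $|\chi|+|\dot\chi|=O(se^{-3s/4})$, locally uniformly in the parameters and the direction.
\end{lem}

\begin{proof}
We have $\partial p=\dot\psi$, $\partial K=-2K\psi$ and $\partial U=-2n(1+K)\psi$. Linearizing the second equation in \eqref{eq:pQ} and using \eqref{eq:E} shows that $E\,\partial Q+2nPp\psi$ is constant. In Case II, $\partial Q=-U_0\,\delta x$ at $s=0$, so the constant is $-\delta x$. In Case I, as $r\to0$, we have $E=O(r^{n+1})$, $\partial Q=O(r^{-2})$, $P=O(r^{n-1})$ and $\psi=O(1)$, so the constant is $0$.

Inserting this in the linearization of the first equation in \eqref{eq:pQ}, we get
\[
L\psi:=\dds(P\dot\psi)+\Big(2KE-2n\dds(Pp^2)\Big)\psi=m\dot p.
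\]
Differentiating $P\dot p=E(1+K-Up)$ and using \eqref{eq:P} gives
\[
Lp=\big((1-np^2)P-\dot P\big)\dot p-2Ep=-\iota\dot p-2\dds(Vp).
\]
Now \eqref{eq:lin} follows from $pL(p\chi)=\dds(Pp^2\dot\chi)+\chi\,pLp$.

By Lemma \ref{lem:asymp}, the equation $L\psi=m\dot p$ has the form
\[
\ddot\psi+(1+o(1))\dot\psi+O(s^{-2})\psi=O(e^{-s}).
\]
On some interval $[s_1,\infty)$, the function $1+s^{-1/2}$ is a positive supersolution of the homogeneous equation. So the maximum principle holds there for functions tending to $0$. If $\delta\beta=0$, then $\psi\to0$, and $Ce^{-3s/4}$ is a barrier for $\pm\psi$ when $s_1$ and $C$ are large. The same bound for $\dot\psi$ follows from the equation by interpolation on unit intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Multiplying $a$ by a constant preserves \eqref{eq:sol}. So $\beta$ and $\alpha/a_0$ are positive analytic functions of $\varepsilon_0$ alone. By \eqref{eq:beta}, $\beta$ takes all positive values. It remains to show that $d\beta/d\varepsilon_0\neq0$.

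Take $\delta\varepsilon_0=-2$. If $\delta_r$ denotes the derivative at fixed $r$, then $\chi=p^{-1}\delta_r\log b-\delta_rx$. This is a smooth function of $r$ with value $1$ at $r=0$, and $Pp^2\dot\chi\to0$ as $r\to0$. Equation \eqref{eq:lin} reads $\dds(Pp^2\dot\chi)=2\mu\Lambda\chi$, and $\mu\Lambda>0$ by Lemma \ref{lem:Lambda}. So $\chi$ is increasing and does not tend to $0$. By Lemma \ref{lem:lin}, $\delta\beta\neq0$.
\end{proof}

\section{Critical Points of $F$}

In this section we are in Case II. Integrals without limits are over $[0,\infty)$ with respect to $s$. The functions $x_0$ and $\log b_0$ are coordinates on the parameter space, and $m=\delta x_0$. Put
\[
W=m+\chi=\frac{\delta\log b}{p},\qquad c=\frac1{nU_0},\qquad \lambda=\frac{2c}{p_0^2},\qquad \tau=\frac p{p_0}\in(0,1].
\]
Equation \eqref{eq:lin} becomes
\begin{equation}\label{eq:W}
\dds\big(Pp^2\dot W\big)=\mu(2\Lambda\chi-W).
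\end{equation}
By \eqref{eq:init},
\begin{equation}\label{eq:dU}
\delta\log U_0=2n(cm-p_0^2W_0).
\end{equation}
Lemma \ref{lem:asymp} allows us to differentiate \eqref{eq:alphaformula}. Since $\delta p=\dds(pW)$, an integration by parts gives
\begin{equation}\label{eq:dalpha}
\delta\log\alpha=2n\Big(\int\mu W-cm\Big).
\end{equation}
Call a Lipschitz function $\varphi$ \emph{admissible} if $|\varphi|+|\dot\varphi|=O(se^{-3s/4})$ at infinity. If $\delta\beta=0$, then $\chi$ is admissible. As $P_0=0$ and $P=O(se^s)$, for every admissible $\varphi$ we then have
\begin{equation}\label{eq:weak}
\int Pp^2\dot W\dot\varphi+2\int\mu\Lambda\chi\varphi=\int\mu W\varphi.
\end{equation}

\subsection{The kernel of $dF$}

Since $K$ decreases, $V=\int_0^sE$ and $Pp=\int_0^sE(1+K)$, we have
\begin{equation}\label{eq:ratio}
\min\Big\{\frac1{1+K},\ \frac{V}{Pp}\Big\}\geqslant\frac1{1+K_0}=\frac{np_0\lambda}{2}.
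\end{equation}

\begin{lem}\label{lem:I}
The integral $I=\int\frac{1-\tau^2}{2P}$ satisfies $I\leqslant\frac34$. If $\lambda\geqslant1$, then $I<\frac14$.
\end{lem}

\begin{proof}
Let $\sigma=(1+K)/U=1/(n+Y)$. By \eqref{eq:E} and \eqref{eq:P}, $p=P^{-1}\int_0^P\sigma\,dP$. By Lemma \ref{lem:mono}, $Y\leqslant Y_0e^{2p_0s}$, and $p_0Y_0=q_0$. Using $2p_0\leqslant1$ and $p_0q_0\leqslant\frac1{4n}\leqslant\frac18$, we obtain
\[
\frac{p_0}{\sigma}\leqslant1+q_0(e^{2p_0s}-1)\leqslant1+\frac{e^s-1}{4}.
\]
By \eqref{eq:P}, $\dot P\geqslant1+P/2$. So $p_0/\sigma\leqslant e^s\leqslant(1+P/2)^2$, and averaging gives $\tau\geqslant(1+P/2)^{-1}$. Thus
\[
I\leqslant\int_0^\infty\frac{1-(1+P/2)^{-2}}{2P(1+P/2)}\,dP=\frac34.
\]
If $\lambda\geqslant1$, then $2V\geqslant nPp^2$ by \eqref{eq:ratio}, so $\dot P\geqslant1+P$. Hence $e^s\leqslant1+P$ and $p_0/\sigma\leqslant1+P/4$. Jensen's inequality gives $\tau\geqslant(1+P/8)^{-1}$. Thus
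\[
I\leqslant\int_0^\infty\frac{1-(1+P/8)^{-2}}{2P(1+P)}\,dP=\frac{15\log8-7}{98}<\frac14.\qedhere
\]
\end{proof}

The number $I$ is a Poincar\'e constant. Indeed, let $\varphi$ be bounded and Lipschitz with $\int\mu\varphi=0$. Since $\int_0^s\mu=(p_0^2-p^2)/2$ and $\int_s^\infty\mu=p^2/2$, the Cauchy--Schwarz inequality and Fubini's theorem give
\begin{equation}\label{eq:poincare}
\begin{split}
\int\mu\varphi^2&=\frac2{p_0^2}\iint_{s_1<s_2}\big(\varphi(s_2)-\varphi(s_1)\big)^2\mu(s_1)\mu(s_2)\\
&\leqslant\frac2{p_0^2}\iint_{s_1<s_2}\Big(\int_{s_1}^{s_2}\frac{ds}{Pp^2}\Big)\mu(s_1)\mu(s_2)\cdot\int Pp^2\dot\varphi^2=I\int Pp^2\dot\varphi^2.
\end{split}
\end{equation}

\begin{lem}\label{lem:kernel}
A nonzero vector in $\ker dF$ has $m\neq0$. If it is normalized by $m=1$, then $\chi>0$ and $\dot\chi\leqslant0$.
\end{lem}

\begin{proof}
We may assume $m\geqslant0$. We know that $W\to m$ and, by \eqref{eq:dalpha}, that $\int\mu W=cm$. Also $W\not\equiv0$, since $m$ and $W_0$ determine the vector.

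\textbf{Step 1.} Let $W_1=\min\{W,0\}$ and $W_2=\max\{W,0\}$. Test \eqref{eq:weak} with $\varphi=W_1$ and with $\varphi=W_2-m$. Both are admissible and satisfy $\chi\varphi\geqslant0$. Therefore
\[
\int Pp^2\dot W_1^2\leqslant\int\mu W_1^2,\qquad \int Pp^2\dot W_2^2\leqslant\int\mu W_2^2-cm^2.
\]
If $W$ changed sign, some nonzero linear combination $\varphi$ of $W_1,W_2$ would satisfy $\int\mu\varphi=0$ and $\int Pp^2\dot\varphi^2\leqslant\int\mu\varphi^2$. This contradicts \eqref{eq:poincare}, as $I<1$. So $W$ does not change sign, and $\int\mu W=cm$ forces $m>0$ and $W\geqslant0$. Normalize $m=1$. Testing \eqref{eq:weak} with $\min\{\chi,0\}$ now shows that $\chi\geqslant0$.

\textbf{Step 2.} The function $X=Pp^2\dot\chi$ vanishes at $s=0$ and satisfies
\[
\dot X=\mu W\Big(\frac{2\Lambda\chi}{1+\chi}-1\Big).
\]
Suppose that $(s_1,s_2)$ is a maximal interval on which $X>0$, so that $X(s_1)=0$. On this interval the bracket is nondecreasing, by Lemma \ref{lem:Lambda}. It is positive at points arbitrarily close to $s_1$, hence throughout. So $X$ increases and $s_2=\infty$. This is incompatible with $\chi\geqslant0$ and $\chi\to0$. Hence $\dot\chi\leqslant0$. If $\chi$ had a zero, it would vanish from there on, contrary to \eqref{eq:W}.
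\end{proof}

For the rest of this section, fix a critical point of $F$. Let $W=1+\chi$ belong to the normalized kernel vector, and put $D=-\dot W\geqslant0$.

\begin{lem}\label{lem:rank}
The image of $dF$ at this point is spanned by a vector with two positive entries.
\end{lem}

\begin{proof}
Let $\tilde\delta$ be the direction with $\tilde\delta x_0=0$ and $\tilde\delta b_0=1$, and let $\tilde\chi$ be the corresponding solution of \eqref{eq:lin}. Then $\tilde\chi_0>0$ and
\[
Pp^2\big(\chi\dot{\tilde\chi}-\tilde\chi\dot\chi\big)=\int_0^s\mu\tilde\chi.
\]
So $\tilde\chi/\chi$ increases as long as $\tilde\chi>0$, and therefore $\tilde\chi>0$ everywhere. By \eqref{eq:dalpha}, $\tilde\delta\alpha>0$. Also $\tilde\delta\log\beta=\lim p\tilde\chi\geqslant0$. If this limit were zero, $\tilde\chi$ would be admissible and the left side above would tend to $0$, which is impossible.
\end{proof}

\subsection{Estimates for the kernel vector}

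\begin{lem}\label{lem:W0}
Let $z=q_0/(np_0)$. Then $1\leqslant\lambda\leqslant W_0\leqslant\frac43\lambda$ and $zW_0\geqslant\lambda\chi_0$.
\end{lem}

\begin{proof}
We have $c=\int\mu W$, $\int\mu=p_0^2/2$ and $1\leqslant W\leqslant W_0$. So $1\leqslant\lambda\leqslant W_0$. Integrating by parts, $\lambda=W_0-\int\tau^2D$. By \eqref{eq:W},
\[
Pp^2D\leqslant W_0\int_0^s\mu=\frac{W_0(p_0^2-p^2)}{2}.
\]
Hence $\lambda\geqslant(1-I)W_0\geqslant\frac34W_0$, by Lemma \ref{lem:I}. Finally, evaluate \eqref{eq:W} at $s=0$, where $\dot P=1$ and $\gamma=p_0q_0$. This gives
\[
0\leqslant D_0=p_0q_0W_0-\frac{2\chi_0}{U_0}=np_0^2(zW_0-\lambda\chi_0).\qedhere
\]
\end{proof}

Next we bound the relative variation of $p$ in the kernel direction, normalized as
\[
\Pi=-\frac{\delta\log p}{np_0^2}=\frac{\gamma W+D}{np_0^2}>0.
\]

\begin{lem}\label{lem:Pi}
We have $\Pi_0\geqslant\lambda\chi_0$ and $\sup\Pi\leqslant\Pi_0+\frac34+\frac{25}{48}\lambda$.
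\end{lem}

\begin{proof}
The formula for $D_0$ gives $\Pi_0=2zW_0-\lambda\chi_0\geqslant\lambda\chi_0$.

\textbf{Step 1.} At fixed $s$ we have $\delta K=-2KpW$ and $\delta U=2-2n(1+K)pW$. By Lemma \ref{lem:lin} and \eqref{eq:P},
\[
E\,\delta Q=E\,\partial Q+E\dot Q=2V-2nPp^2W.
\]
Linearize $Q\dot p=1+K-Up$ and divide by $1+K$. Using $E(1+K)=Pp/\omega$, we obtain
\[
np_0^2\big(\omega\dot\Pi+\Pi\big)=2pqW-\frac{2p\chi}{1+K}+2\omega|\dot p|\Big(npW-\frac V{Pp}\Big).
\]
By \eqref{eq:ratio} and $W\leqslant\frac43\lambda$, this implies
\[
\omega\dot\Pi+\Pi\leqslant S+\omega\lambda|\dot\tau|\big(\tfrac83\tau-1\big)_+,\qquad S:=\tau\big(2(1+z-\tau)W-\lambda(W-1)\big).
\]
Note that $S_0=\Pi_0$. The function $\Pi_1=\Pi-\lambda\int_0^s|\dot\tau|(\frac83\tau-1)_+$ satisfies $\omega\dot\Pi_1+\Pi_1\leqslant\sup S$. So it never exceeds $\sup S$, and
\[
\sup\Pi\leqslant\sup S+\lambda\int_0^1\big(\tfrac83\tau-1\big)_+d\tau=\sup S+\tfrac{25}{48}\lambda.
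\]

\textbf{Step 2.} It remains to prove that $S-\Pi_0\leqslant\frac34$. As $S$ is affine in $W\in[1,W_0]$, it suffices to check the two endpoints for each $\tau\in[0,1]$. For $W=1$, Lemma \ref{lem:W0} gives
\[
S-\Pi_0\leqslant2\tau(1-\tau)+(\lambda-2z)\chi_0\leqslant\frac12+\frac{\lambda}{W_0}\chi_0(1-\chi_0)\leqslant\frac34.
\]
For $W=W_0$,
\[
S-\Pi_0=(1-\tau)(2\tau W_0-\Pi_0)\leqslant2\tau(1-\tau)+(1-\tau)(2\tau-\lambda)\chi_0.
\]
If $\lambda\geqslant2$, this is at most $\frac12$. Otherwise $\chi_0\leqslant\frac53$ and $(1-\tau)(2\tau-\lambda)\leqslant\frac18$, so it is at most $\frac12+\frac5{24}<\frac34$.
\end{proof}

\subsection{The direction of the fold}

By Lemmas \ref{lem:kernel} and \ref{lem:rank}, the level set of $\beta$ through the critical point is locally an analytic curve with parameter $x_0$.

\begin{thm}\label{thm:max}
Along this curve, $d^2\log\alpha/dx_0^2<0$ at the critical point.
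\end{thm}

\begin{proof}
\textbf{Step 1: a formula for the second derivative.} For a soliton on the curve and admissible $\varphi_1,\varphi_2$, put $Z_i=1+\varphi_i$ and define the symmetric expression
\[
\cB(\varphi_1,\varphi_2)=c+\int\big(Pp^2\dot\varphi_1\dot\varphi_2-\mu Z_1Z_2+2\mu\Lambda\varphi_1\varphi_2\big).
\]
We have $2\mu=-\dds p^2$ and $2\mu\Lambda=Ep^2+\dds(Vp^2)$. Integrating by parts,
\begin{equation}\label{eq:B}
\begin{split}
\cB(\varphi_1,\varphi_2)={}&c-\tfrac12p_0^2Z_1(0)Z_2(0)\\
&+\int p^2\Big(P\dot\varphi_1\dot\varphi_2-\tfrac12\dds(Z_1Z_2)+E\varphi_1\varphi_2-V\dds(\varphi_1\varphi_2)\Big).
\end{split}
\end{equation}
Write $\cB^{x_0}$ for this expression at the point $x_0$ of the curve. Write $\chi^{x_0}$ for the solution of \eqref{eq:lin} given by the tangent vector $d/dx_0$ there. We keep $\cB$ and $\chi$ for the critical point. By \eqref{eq:weak} and \eqref{eq:dalpha}, for every admissible $\varphi$,
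\[
\cB^{x_0}(\chi^{x_0},\varphi)=-\frac1{2n}\frac{d\log\alpha}{dx_0}.
\]
In particular $\cB(\chi,\varphi)=0$. So the right side equals $(\cB^{x_0}-\cB)(\chi^{x_0},\chi)$.

Divide by the increment of $x_0$ and let it tend to zero. Lemma \ref{lem:asymp} and the uniform decay in Lemma \ref{lem:lin} justify dominated convergence in \eqref{eq:B}. With
\[
G=PD^2+WD+E\chi^2+2V\chi D\geqslant0,
\]
we obtain
\begin{equation}\label{eq:second}
\begin{split}
-\frac1{2n}\frac{d^2\log\alpha}{dx_0^2}={}&\delta c+np_0^2\Big(\Pi_0p_0^2W_0^2-2\int\Pi p^2G\Big)\\
&+\int p^2\big(\delta P\,D^2+\delta E\,\chi^2+2\,\delta V\,\chi D\big).
\end{split}
\end{equation}

\textbf{Step 2: the last integral is nonnegative.} By \eqref{eq:E}, $\dds\delta\log E=2np\,\delta p<0$. Since $\delta\log E\to\delta\log\alpha=0$, we get $\delta E\geqslant0$, and hence $\delta V\geqslant0$. By \eqref{eq:P},
\[
\dds\delta P=2\,\delta V-2nPp\,\delta p+(1-np^2)\delta P,\qquad \delta P(0)=0.
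\]
So $\delta P\geqslant0$ as well.

\textbf{Step 3: the other terms have positive sum.} By \eqref{eq:dU}, $\delta c=2cnp_0^2(W_0-\lambda/2)$. The identity $\cB(\chi,\chi)=0$ says that
\[
2\int p^2G=p_0^2W_0^2-2c=2c\Big(\frac{W_0^2}{\lambda}-1\Big).
\]
Hence the right side of \eqref{eq:second}, divided by $2cnp_0^2$, is at least
\[
W_0-\frac\lambda2+\Pi_0-(\sup\Pi-\Pi_0)\Big(\frac{W_0^2}{\lambda}-1\Big).
\]
By Lemma \ref{lem:Pi}, this is at least
\[
\Psi(W_0):=W_0-\frac\lambda2+\lambda(W_0-1)-\Big(\frac34+\frac{25}{48}\lambda\Big)\Big(\frac{W_0^2}{\lambda}-1\Big).
\]
The function $\Psi$ is concave, and $\lambda\leqslant W_0\leqslant\frac43\lambda$ with $\lambda\geqslant1$. At the endpoints,
\begin{align*}
\Psi(\lambda)&=\frac\lambda2+(\lambda-1)\Big(\frac{23}{48}\lambda-\frac34\Big)\geqslant\frac\lambda2-\frac{13}{48}(\lambda-1)>0,\\
\Psi\big(\tfrac43\lambda\big)&=\frac{11}{27}\lambda^2-\frac{47}{48}\lambda+\frac34>0.
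\end{align*}
The last inequality holds because the discriminant is $(\frac{47}{48})^2-\frac{11}9<0$. So $\Psi(W_0)>0$.
\end{proof}

\section{Counting the Solitons}

\begin{proof}[Proof of Theorem \ref{thm:two}]
\textbf{Step 1: level curves.} By Lemma \ref{lem:rank}, $d\beta\neq0$ at critical points of $F$, and hence everywhere. So the components of the level sets of $\beta$ are properly embedded curves. They are the orbits of a nowhere vanishing analytic vector field $\xi$. The critical set of $F$ is $\Sigma=\{\xi\alpha=0\}$. By Theorem \ref{thm:max}, $\xi\xi\alpha<0$ on $\Sigma$. Thus $\Sigma$ is an analytic curve transverse to $\xi$.

Let $\ell$ be an orbit. As $\alpha|_\ell$ has no local minimum, $\ell$ is not a circle, and $\alpha|_\ell$ has at most one critical point. By Corollary \ref{cor:proper}, $\alpha\to0$ at both ends of $\ell$. Hence $\ell$ meets $\Sigma$ exactly once, and $\alpha$ is strictly monotone on either side of this point.

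\textbf{Step 2: the normal form.} Send each parameter to the point where its orbit meets $\Sigma$. By transversality, this is a continuous map from the connected parameter space onto $\Sigma$. So $\Sigma$ is connected. The function $\beta|_\Sigma$ has no critical point, and it is onto $\R^+$ by Corollary \ref{cor:proper}. It is therefore a diffeomorphism, and each level set of $\beta$ is a single orbit.

Define $\alpha_*$ by $\alpha=\alpha_*(\beta)$ on $\Sigma$. It is analytic, and $\alpha_*'>0$ by Lemma \ref{lem:rank}. Put $u=\pm\sqrt{\log(\alpha_*(\beta)/\alpha)}$, with the sign of $-\xi\alpha$. Since the maxima are nondegenerate, $u$ is analytic and $\xi u>0$. It maps each orbit onto $\R$. So $(u,\beta)$ are the required coordinates.

\textbf{Step 3: small $\beta$.} By \eqref{eq:beta} and \eqref{eq:alpha}, $\alpha<2/\varepsilon_0<2\beta^2/(n-1)$. Now fix $b_0$ and let $\varepsilon_0\to\infty$. By the same estimates, $\beta\to0$ and $\alpha/\beta^2\to2/(b_0^2+n-1)$. As $b_0$ is arbitrary, the first two claims in \eqref{eq:threshold} follow.

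\textbf{Step 4: large $\beta$.} We claim that, locally uniformly in $b_0>0$,
\begin{equation}\label{eq:einstein}
\lim_{\varepsilon_0\to0}\frac\alpha\beta=\frac{2b_0}{\sqrt{n+1}\,(b_0^2+n-1)}.
\end{equation}
By \eqref{eq:div}, $\dds\log(a/b)=\big(\frac12-\int_0^sKE\big)/P$. We have $P\geqslant2(e^{s/2}-1)$. Also $\int_0^sKE\leqslant2KE$, since $\dds\log(KE)\geqslant\frac12$. For $s\geqslant1$, \eqref{eq:omega} gives $E/P\leqslant2p$. Using $\dot K=-2pK$, we conclude that
\[
\Big|\log\frac\alpha\beta-\log\frac{a}{b}(s)\Big|\leqslant Ce^{-s/2}+2K(s)\qquad(s\geqslant1),
\]
with $C$ independent of the parameters.

On compact intervals, the solution converges as $\varepsilon_0\to0$ to the one with $\varepsilon_0=0$. That solution has $p\equiv1/n$, $K=K_0e^{-2s/n}$ and $a/b=2\sqrt Q/(U_0b_0)$, and $Q\to n^2/(n+1)$ by \eqref{eq:pQ}. This proves \eqref{eq:einstein}.

The right side of \eqref{eq:einstein} has maximum $1/\sqrt{n^2-1}$, attained at $b_0^2=n-1$. With this $b_0$ and \eqref{eq:beta}, we get $\liminf_{\beta\to\infty}\alpha_*/\beta\geqslant1/\sqrt{n^2-1}$.

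Now let $\beta\to\infty$ along $\Sigma$. By the last estimate in \eqref{eq:alpha}, $U_0b_0^2$ stays bounded, and hence so does $b_0$. The inequality $\lambda\geqslant1$ of Lemma \ref{lem:W0} reads $2U_0\geqslant n(1+K_0)^2$. Thus $2U_0b_0^2\geqslant n(n-1)^2/b_0^2$, and $b_0$ stays away from $0$. By \eqref{eq:beta}, $\varepsilon_0\to0$. So \eqref{eq:einstein} gives $\limsup_{\beta\to\infty}\alpha_*/\beta\leqslant1/\sqrt{n^2-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
After averaging, the potential is invariant. The principal isotropy representation is the sum $\R\oplus\R^n$ of two inequivalent irreducible representations of $\SO(n)$. So the metric has the form \eqref{eq:metric} over the orbit space $[0,\infty)$. The isotropy group at $r=0$ is $\SO(n+1)$, or $\SO(2)\times\SO(n)$, or an extension of $\SO(n)$ of index two. The first two possibilities are Cases I and II. In the third, $a,b>0$ and $a'=b'=f'=0$ at $r=0$. Then $\varepsilon_0=-n(1+K_0)<0$, and the proof of Lemma \ref{lem:complete} shows that the soliton is not asymptotic to a cone.

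By Theorems \ref{thm:one} and \ref{thm:two}, it remains to see that different parameters give non-isometric solitons. Two potentials for one metric differ by a function with vanishing Hessian. If this function were nonconstant, the metric would split off a line. It would then be flat, since its curvature tends to zero at infinity. But the sectional curvature $-AB$ is negative. So an isometry preserves the potential up to a constant. It therefore preserves the critical set $\{r=0\}$ and the Hessian of $f$ along it, and these determine the parameters.
\end{proof}

\noindent\textbf{Remark.} The equations and the boundary conditions of Case II are unchanged if $S^n$ is replaced by a closed $n$-manifold $(N,h)$ with $\mathrm{Ric}_h=(n-1)h$. So Theorem \ref{thm:two} holds for doubly warped solitons on $N\times\R^2$, with the same function $\alpha_*$.

\appendix
\section*{Appendix A: Local Solutions}
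\addcontentsline{toc}{section}{Appendix A: Local Solutions}

Local existence is due to Buzano \cite{Buz11}. For analytic dependence we use the standard theorem on regular singular systems; see \cite{A17} and \cite[Theorem B.1]{Raj25}. Consider $rX'=\Phi(X,r)$ with $\Phi$ analytic. Take an analytic family of zeros of $\Phi(\cdot,0)$ at which $\partial\Phi/\partial X$ has no positive integer eigenvalue. Then each of these zeros is the initial value of a unique analytic solution, and the solutions form an analytic family.

In Case I, substitute
\[
A=rX_1,\qquad B=\frac1r+rX_2,\qquad A+H=\frac nr+rX_3,\qquad b=r+r^3X_4
\]
into \eqref{eq:sol} and $b'=Bb$. In Case II, substitute
\[
A=\frac1r+rX_1,\qquad B=rX_2,\qquad A+H=\frac1r+rX_3,\qquad b=X_4.
\]
Each substitution gives a system of this type with $\Phi$ even in $r$. In Case I, the zeros of $\Phi(\cdot,0)$ are parametrized by $f_0$, and the eigenvalues are $0,-3,-(n+1),-(n+1)$. In Case II, the zeros are parametrized by $(b_0,f_0)$, and the eigenvalues are $0,0,-2,-3$. The solutions are even in $r$, so they define smooth solitons. Every smooth solution arises in this way, since Ricci solitons are real analytic.

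\begin{thebibliography}{BDGW15}

\bibitem[And08]{And08} M.~T. Anderson, \emph{Einstein metrics with prescribed conformal infinity on 4-manifolds}, Geom. Funct. Anal. \textbf{18} (2008).

\bibitem[AK22]{AK22} S.~B. Angenent and D. Knopf, \emph{Ricci solitons, conical singularities, and nonuniqueness}, Geom. Funct. Anal. \textbf{32} (2022).

\bibitem[A17]{A17} A. Appleton, \emph{A family of non-collapsed steady Ricci solitons in even dimensions greater or equal to four}, arXiv:1708.00161.

\bibitem[BC23]{BC23} R.~H. Bamler and E. Chen, \emph{Degree theory for 4-dimensional asymptotically conical gradient expanding solitons}, arXiv:2305.03154.

\bibitem[Buz11]{Buz11} M. Buzano, \emph{Initial value problem for cohomogeneity one gradient Ricci solitons}, J. Geom. Phys. \textbf{61} (2011).

\bibitem[BDGW15]{BDGW15} M. Buzano, A.~S. Dancer, M. Gallaugher and M. Wang, \emph{Non-K\"ahler expanding Ricci solitons, Einstein metrics, and exotic cone structures}, Pacific J. Math. \textbf{273} (2015), 369--394.

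\bibitem[DOS26]{DOS26} A. Deruelle, T. Ozuch and F. Schulze, \emph{Non self-similar solutions to the Ricci flow coming out of metric cones}, arXiv:2611.16976.

\bibitem[HP83]{HP83} S.~W. Hawking and D.~N. Page, \emph{Thermodynamics of black holes in anti-de Sitter space}, Comm. Math. Phys. \textbf{87} (1983).

\bibitem[KLO97]{KLO97} P. Korman, Y. Li and T. Ouyang, \emph{An exact multiplicity result for a class of semilinear equations}, Comm. Partial Differential Equations \textbf{22} (1997).

\bibitem[NW24]{NW24} J. Nienhaus and M. Wink, \emph{New expanding Ricci solitons starting in dimension four}, arXiv:2307.16683.

\bibitem[Raj25]{Raj25} A. Rajan, \emph{Cohomogeneity one expanding Ricci solitons and the expander degree}, arXiv:2510.15192.

\bibitem[SZ90]{SZ90} N. Straumann and Z.-H. Zhou, \emph{Instability of a colored black hole solution}, Phys. Lett. B \textbf{243} (1990).

\end{thebibliography}

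\end{document}
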